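# A short proof of the rigidity theorem of Bader, Furman, Gorodnik and Weiss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader, Furman, Gorodnik and Weiss classified the measurable maps from an $S$-algebraic homogeneous space $G/H$ to a variety, or to its space of probability measures, that are equivariant under an ergodic lattice. We give a short proof of their theorem and of the relative Borel density theorem behind it, including the fat-complement and finite-index conclusions. One minimal-dimension argument replaces both the general Mautner theorems that they import and the algebraicity theorem that they prove. We also show that two points in the original statements need correction.

## 1. Introduction

### 1.1. Statements

Let $k_v$ $(v\in S)$ be finitely many local fields of characteristic zero. An *$S$-algebraic group* is a product $G=\prod_v\mathbf G_v(k_v)$, where each $\mathbf G_v$ is a linear algebraic $k_v$-group. We may assume that $\mathbf G_v(k_v)$ is Zariski dense in $\mathbf G_v$. Algebraic subgroups, quotients and $G$-spaces are defined factor by factor, and $G^\circ=\prod_v\mathbf G_v^\circ(k_v)$. Bold letters denote algebraic groups, italic letters their rational points, and gothic letters their Lie algebras.

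A *split line* in a $k$-group is a nontrivial $k$-homomorphism into it from $\mathbb G_a$ or $\mathbb G_m$. We write $\mathbf A$ for its algebraic image and $A$ for the image of $k$ or $k^\times$, and we also call $A$ a split line. A split line of an $S$-algebraic group is a split line of one of its factors.

For an $S$-algebraic group $H$, put $R(H)=\prod_v\mathbf R_v(k_v)$, where $\mathbf R_v$ is the algebraic group generated by the split lines of $\mathbf H_v$. This is Shalom's *discompact radical* [Sh]. As recalled in §2, $H=R(H)$ if and only if

$$(*)\qquad H\text{ has no nontrivial compact }S\text{-algebraic quotient.}$$

Let $H<G$ be $S$-algebraic. A closed subgroup $M<G$ is a *fat complement* of $H$ if:

- **(F1)** $HM=G$.
- **(F2)** The Zariski closure of $M$, meaning the smallest $S$-algebraic subgroup containing it, contains $R(G)$.
- **(F3)** $M$ contains a closed subgroup $N\lhd G$ that has finite index in a Zariski connected $S$-algebraic subgroup, and for which $H/(H\cap N)$ is compact.

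This is [BFGW, Definition 6.1], where (F3) is phrased using the largest such $N$. All references to [BFGW] are to the arXiv version.

Put $\operatorname{Prob}^0(V)=V$ and $\operatorname{Prob}^{n+1}(V)=\operatorname{Prob}(\operatorname{Prob}^n(V))$. Maps are Borel and are identified when they agree almost everywhere. A *$\Gamma$-map* is one that commutes almost everywhere with each element of $\Gamma$. Homogeneous spaces carry the Haar measure class.

**Theorem 1 (rigidity).** *Let $H<G$ be $S$-algebraic groups, and let $\Gamma<G$ be a lattice acting ergodically on $G/H$. Let $Z=\operatorname{Prob}^n(V)$, where $V$ is any $S$-algebraic $G$-space and $n\ge0$.*

*(a) If $H$ satisfies $(*)$, the $\Gamma$-maps $G/H\to Z$ are exactly the maps $gH\mapsto gz$ with $z\in\operatorname{Prob}^n(V^H)$.*

*(b) Suppose $G=G^\circ H$, as holds when $G$ is Zariski connected. Then $H$ has a cocompact fat complement $M\supset\Gamma$ of finite covolume, independent of $V$ and $n$, such that the $\Gamma$-maps $G/H\to Z$ are exactly the maps*
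$$mH\mapsto mz\quad(m\in M),\qquad\text{with }z\in Z^{M\cap H}.$$
*Every such $z$ lies in $\operatorname{Prob}^n(V^{R(H)})$.*

*(c) If $G$ satisfies $(*)$, then (b) applies and $M$ has finite index in $G$.*

**Theorem 2 (relative Borel density).** *Let $H<G$ be $S$-algebraic groups with $G=G^\circ H$. Let $G$ act on a standard probability space $(X,\xi)$, preserving $\xi$, and suppose $H$ acts ergodically. Then there are a cocompact fat complement $M$ of $H$, of finite covolume, and a measure-preserving $G$-map $\pi:X\to G/M$ with the following property. For all $Z$ as above, every $H$-map $X\to Z$ equals $j\circ\pi$ for an $H$-map $j:G/M\to Z$. If $G$ satisfies $(*)$, then $M$ has finite index.*

Theorem 1(a) is [BFGW, Theorems 1.1, 1.5 and 4.1]. Parts (b) and (c) are [BFGW, Theorem 1.6, Corollaries 1.7 and 7.1], and Theorem 2 is [BFGW, Theorem 6.2]. We have made two corrections, both forced by counterexamples in §7.

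1. In [BFGW, Theorem 1.6] the measure $z$ is said to be *supported on* $V^{M\cap H}$. In general it is only *invariant under* $M\cap H$, which is what their Corollary 7.1 gives.
2. No connectedness hypothesis is stated in [BFGW], but without one Theorems 1(b) and 2 are false. Section 7 explains how Theorem 1(b) nevertheless classifies the $\Gamma$-maps for every $G$.

### 1.2. Previous work and what is new

Special cases were proved by Shalom and Steger (unpublished) and by Furman [Fu]. The only proof of the general theorem that I know is the one in [BFGW]. Recent work of Houdayer and Ioana [HI] quotes that theorem, including its finite-index clause.

The difficulty lies in the case where $H$ has compact quotients. There the proof in [BFGW] has three substantial ingredients:

- The Mautner phenomenon for arbitrary algebraic groups, imported from Margulis–Tomanov [MT, Proposition 2.1] and from work of S. P. Wang. See [Mo, Wa] for the general phenomenon.
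- A separate theorem that certain normal subgroups have finite index in their Zariski closures, proved by one induction for solvable groups and another for perfect groups [BFGW, 5.9–5.12].
- An analysis of fat complements using Malcev's lemma [BFGW, §6.2].

We replace the first two by a direct proof of a single statement. A *length function* on a topological group is a continuous map $\ell$ to $[0,1]$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$.

**Theorem 3.** *Let $\mathbf G$ be a connected linear algebraic group over a local field $k$ of characteristic zero, and let $L$ be the zero set of a length function on $G$. There is a connected normal $k$-subgroup $\mathbf W$ such that $W$ contains every split line contained in $L$, and $[W:W\cap L]<\infty$.*

The new step is to choose a split line in $L$ whose normal closure has the least possible dimension. That closure must be abelian or almost simple, and each of these cases takes a few lines. We also give a shorter proof of the finite-index clause.

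We assume no Mautner theorem, Howe–Moore theorem or Borel density theorem, and no result of [BFGW]. The external inputs are listed in §2.

The outline of §5, the change of variables in §3 and the barycentre step in Lemma 4 follow [BFGW]. The approach to Borel density through invariant measures and recurrence goes back to Furstenberg and Dani [Fs, Da]. The shearing and $\mathrm{SL}_2$ computations in §4 are classical devices from proofs of Mautner's lemma. Length functions and isometric actions are used in this way for semisimple groups in [Co, BG]. For a Mautner property of general algebraic groups in the setting of semigroup compactifications, see [Le].

## 2. Standard facts

We use the basic theory of linear algebraic groups in characteristic zero. This includes the Jacobson–Morozov theorem and Mostow's theorem that every connected reductive $k$-subgroup lies in a Levi $k$-subgroup. We also use the following facts, where $k$ is local of characteristic zero.

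**(A)** A surjective homomorphism of $k$-groups induces an open map on $k$-points, whose image has finite index. If $\mathbf G$ is connected, every nonempty open subset of $G$ is Zariski dense. [PR, §3.1 and Theorem 6.14]

**(B)** For every $k$-group $\mathbf G$, the group $G$ has a cocompact subgroup $TU$, where $\mathbf T$ is a split torus normalizing a unipotent $k$-subgroup $\mathbf U$. [PR, Theorem 3.1]

**(C)** In an almost $k$-simple group $\mathbf W$, the $k$-points of the unipotent radicals of two opposite proper parabolic $k$-subgroups generate a subgroup of finite index in $W$. [BT, 6.2 and 6.14]

**(D)** Let $M$ be a closed subgroup of a finite product $\prod_pG_p$ of Lie groups over distinct fields $\mathbb Q_p$, where $\mathbb Q_\infty=\mathbb R$. Then each $M\cap G_p$ is a Lie subgroup, and $\prod_p(M\cap G_p)$ is open in $M$. [Ra, Proposition 1.5]

**(E)** Let a locally compact second countable group $G$ act on a standard probability space, preserving the measure, and let $N\lhd G$ be closed. The algebra of $N$-invariant sets is realized by a $G$-map to a compact metrizable space with a continuous action of $G/N$. [Zi, Theorem 2.1.19 and Appendix B]

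Fact (D) is used only for the finite-index clause. Fact (E) is not needed for Theorem 1.

The group $R(H)$ is Zariski connected and normal in $H$. By dimension, finitely many split lines generate it as an algebraic group. It is cocompact by (B), so the corresponding algebraic quotient is compact by (A). On the other hand, a split line has trivial image in every compact algebraic quotient. Thus $(*)$ is equivalent to $H=R(H)$, and $R(H)$ is the largest $S$-algebraic subgroup of $H$ satisfying $(*)$.

## 3. Recurrence, and the proof of Theorem 1(a)

**Lemma 4.** *Let $V$ be an $S$-algebraic $H$-space, and put $R=R(H)$.*

1. *A probability measure on $V$ invariant under a split line $A$ is supported on $V^A$.*
2. *$\operatorname{Prob}^n(V)^R=\operatorname{Prob}^n(V^R)$ for all $n\ge0$.*
3. *If $H$ preserves a probability measure $\xi$ on $X$, every $H$-map $F:X\to\operatorname{Prob}^n(V)$ takes almost all its values in $\operatorname{Prob}^n(V^R)$. In particular, $F$ is $R$-invariant.*

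*Proof.* (1) Let $O\subset V$ be open and $C\subset A$ compact. Since $A$ is noncompact, the Borel set
$$\{x\in O: ax\notin O\text{ for all }a\in A\setminus C\}$$
has infinitely many disjoint translates, so it is null. Let $O$ run through a countable base and $C$ through an exhaustion. We find that for almost every $x$ there are $a_i\to\infty$ in $A$ with $a_ix\to x$.

Such a point $x$ is fixed. Otherwise its stabilizer in $\mathbf A$ is finite, so $\mathbf A\to\mathbf Ax$ is a finite morphism onto a locally closed subvariety. This map is proper on rational points, which contradicts $a_ix\to x$.

(2) The inclusion $\supset$ and the case $n=0$ are trivial. The case $n=1$ follows from (1), applied to finitely many split lines generating $R$. Let $n\ge1$ and $\nu\in\operatorname{Prob}^{n+1}(V)^R$. The barycentre $\int\mu\,d\nu(\mu)$ is $R$-invariant, so by induction it gives full measure to $\operatorname{Prob}^{n-1}(V^R)$. Hence so does $\nu$-almost every $\mu$.

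(3) Apply (2) to $F_*\xi$. ∎

Given a $\Gamma$-map $f:G/H\to Z$, put
$$F(g\Gamma)=g\,f(g^{-1}H).\tag{1}$$
Since $\Gamma$ is countable, this is well defined almost everywhere, and $F:G/\Gamma\to Z$ is an $H$-map. Moreover, $H$ is ergodic on $G/\Gamma$ because $\Gamma$ is ergodic on $G/H$.

*Proof of Theorem 1(a).* Here $H=R(H)$. By Lemma 4(3) and ergodicity, $F$ is almost everywhere a constant $z\in\operatorname{Prob}^n(V^H)$. Thus $f(gH)=gz$ almost everywhere. The converse is clear. ∎

## 4. Proof of Theorem 3

Let $\mathbf G\subset\mathrm{GL}_r$ be connected, let $\ell$ be a length function on $G$, and let $L$ be its zero set. Then $L$ is a closed subgroup, and
$$\ell(lgl')=\ell(g),\qquad \ell(glg^{-1})\le2\ell(g)\qquad(l,l'\in L,\ g\in G).\tag{2}$$

**Lemma 5.** *Suppose a split line $A\subset L$ does not centralize a connected normal $k$-subgroup $\mathbf P$. Then there is a nonzero nilpotent $z\in[\mathfrak a,\mathfrak p]$ with $\exp(kz)\subset L$.*

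*Proof.* In characteristic zero, $A$ acts nontrivially on $\mathfrak p$. We first find $0\ne z\in[\mathfrak a,\mathfrak p]$, $a_i\in A$ and $y_i\to0$ in $\mathfrak p$ such that $\operatorname{Ad}(a_i)y_i\to z$.

- If $A$ is multiplicative, let $z$ be a weight vector of nonzero weight. Choose $a_i$ so that $y_i=\operatorname{Ad}(a_i^{-1})z\to0$.
- If $A=\exp(kx)$ is additive, then $\operatorname{ad}x$ is nilpotent and nonzero on $\mathfrak p$. Choose $y\in\mathfrak p$ with $z=[x,y]\ne0$ and $[x,z]=0$. Then $\operatorname{Ad}(\exp tx)(y/t)=z+y/t\to z$ as $|t|\to\infty$.

By continuity of the characteristic polynomial, $z$ is nilpotent. For $s\in k$, the exponential series converges and is continuous near $sz$. This holds also for $p$-adic $k$, because $sz$ has $\mathrm{GL}_r(k)$-conjugates arbitrarily close to $0$. Therefore, by (2),
$$\ell(\exp sz)=\lim_i\ell\big(a_i\exp(sy_i)a_i^{-1}\big)=\lim_i\ell(\exp sy_i)=0.\qquad∎$$

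**Lemma 6.** *If $L$ contains a split line, then $\mathbf G$ has a nontrivial connected normal $k$-subgroup $\mathbf W$ with $[W:W\cap L]<\infty$.*

*Proof.* Among the split lines $A\subset L$, choose one whose normal closure $\mathbf W$ in $\mathbf G$ has least dimension.

*Case 1: $\mathbf W$ is abelian.* If $A$ is multiplicative, $\mathbf W$ is a normal torus in a connected group, hence central. So $\mathbf W=\mathbf A$, and (A) applies.

If $A$ is additive, $W$ is a vector space on which $G$ acts linearly by conjugation, and the conjugates of the line $A$ span it. For $\varepsilon>0$ the open set $\{\ell<\varepsilon\}$ is Zariski dense, so the conjugates $gAg^{-1}$ with $\ell(g)<\varepsilon$ already span $W$. By (2), $\ell\le2\varepsilon\dim\mathbf W$ on $W$. Letting $\varepsilon\to0$ gives $W\subset L$.

*Case 2: $\mathbf W$ is not abelian.* Let $\mathbf P\subsetneq\mathbf W$ be a connected $k$-subgroup normal in $\mathbf G$. By minimality, $L\cap P$ contains no split line. By Lemma 5, $A$ centralizes $\mathbf P$. The centralizer of $\mathbf P$ is normal in $\mathbf G$, so it contains $\mathbf W$. Thus *every such $\mathbf P$ is central in $\mathbf W$*.

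The centre of $\mathbf W$ is also normal in $\mathbf G$, so it does not contain $A$. Lemma 5, applied to $\mathbf W$ itself, gives a split line $\exp(kz)\subset L$ inside $[\mathbf W,\mathbf W]$. By minimality, *$\mathbf W$ is perfect*.

The solvable radical of $\mathbf W$ is therefore proper, hence central. Being perfect with central radical, $\mathbf W$ is semisimple. Its almost $k$-simple factors are noncentral, and they are normal in $\mathbf G$ because $\mathbf G$ is connected. So $\mathbf W$ is almost $k$-simple.

By Jacobson–Morozov, there is a $k$-homomorphism $\rho:\mathrm{SL}_2\to\mathbf W$ taking the upper unipotent group onto $\exp(kz)\subset L$. For $t,c\in k^\times$,
$$
\begin{pmatrix}1&(t-1)/c\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\c&1\end{pmatrix}
\begin{pmatrix}1&(t^{-1}-1)/c\\0&1\end{pmatrix}
=\begin{pmatrix}t&0\\c&t^{-1}\end{pmatrix}.
$$
Apply $\ell\circ\rho$, use (2), and let $c\to0$. This shows that $\lambda(t)=\rho(\operatorname{diag}(t,t^{-1}))$ lies in $L$.

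By (2) again, $L$ contains every $u\in W$ such that $\lambda(t)u\lambda(t)^{-1}\to e$ as $t\to0$ or as $|t|\to\infty$. These elements are the $k$-points of the unipotent radicals of two opposite proper parabolic subgroups. Now (C) applies. ∎

*Proof of Theorem 3.* Choose a connected normal $k$-subgroup $\mathbf W$ of greatest dimension with $[W:W\cap L]<\infty$. Let $q:\mathbf G\to\mathbf Q=\mathbf G/\mathbf W$ be the quotient map. Define
$$\bar\ell(q(g))=\min_{w\in W}\ell(gw)\quad(g\in G),\qquad \bar\ell=1\text{ on }Q\setminus q(G).$$
By (2), the minimum can be taken over a fixed finite set of representatives of $W/(W\cap L)$. Since $q:G\to Q$ is open, $\bar\ell$ is continuous. It is symmetric and subadditive because $W$ is normal. So it is a length function, with zero set $q(L)$.

Suppose some split line $A\subset L$ is not contained in $W$. Then $q(A)\subset q(L)$ is a split line. Lemma 6 gives a nontrivial connected normal $k$-subgroup $\mathbf P\subset\mathbf Q$ with $[P:P\cap q(L)]<\infty$.

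The group $\mathbf W'=q^{-1}(\mathbf P)$ is connected and normal, and $W'\cap LW$ has finite index in $W'$. Also $L$ has finite index in $LW$. Hence $[W':W'\cap L]<\infty$, contrary to the choice of $\mathbf W$. ∎

## 5. The fat complement

We now prove Theorem 2 apart from its last sentence, and then Theorem 1(b). Put $R=R(H)=\prod_v\mathbf R_v(k_v)$.

**Step 1: the normal subgroup.** Choose a dense sequence $(B_i)_{i\ge1}$ in the measure algebra of $R$-invariant subsets of $X$, and put
$$\ell(g)=\sum_i2^{-i}\,\xi(gB_i\,\triangle\,B_i).$$
This is a length function on $G$. Its zero set $L\supset R$ consists of the elements that preserve every $R$-invariant set, modulo null sets.

Let $\mathbf N_v$ be the normal closure of $\mathbf R_v$ in $\mathbf G_v^\circ$, and put $\widetilde N=\prod_v\mathbf N_v(k_v)$. Both $G^\circ$ and $H$ normalize $\widetilde N$, so it is normal in $G=G^\circ H$. By Theorem 3, applied in each factor, $L\cap\widetilde N$ has finite index in $\widetilde N$.

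Choose $d\ge1$ such that $x^d\in L$ for all $x\in\widetilde N$, and let $N$ be the group generated by these $d$-th powers. Then $N\subset L$ and $N\lhd G$. The power map is a local isomorphism of manifolds at $e$ in each factor, so $N$ is open in $\widetilde N$. It is cocompact in $\widetilde N$ by (B), because unipotent groups are divisible and $k_v^\times/(k_v^\times)^d$ is finite. Hence $[\widetilde N:N]<\infty$.

Since $R\subset\widetilde N$ and $H/R$ is compact, $H/(H\cap N)$ is compact. By Lemma 4(3), every $H$-map $X\to Z$ is $R$-invariant, and therefore $N$-invariant.

**Step 2: the quotient by $N$.** We construct a second countable, locally compact Hausdorff space $Y$ with a continuous action of $G/N$, and a $G$-map $\pi:X\to Y$. The measure $\pi_*\xi$ will have full support, and every $N$-invariant map $X\to Z$ will factor through $\pi$.

If $X=G/\Gamma$, take
$$Y=G/\overline{N\Gamma}$$
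with the natural projection. To check the factorization, lift an $N$-invariant map to $G$. The right translations preserving it almost everywhere form a closed subgroup containing $\Gamma$. By normality and Fubini's theorem, this subgroup contains almost every element of $N$, hence all of $N$. It therefore contains $\overline{N\Gamma}$.

For general $X$, take the space given by (E) and restrict to the support of the measure.

**Step 3: transitivity.** The $H$-action on $Y$ has an ergodic measure of full support, so it has a dense orbit. All its orbits are compact, because $H/(H\cap N)$ is compact. Thus $H$ is transitive on $Y$.

Consequently $Y=G/M$, where $M\supset N$ is closed, cocompact and of finite covolume, and $HM=G$. When $X=G/\Gamma$ we take $M=\overline{N\Gamma}$. This gives (F1) and (F3). By Steps 1 and 2, every $H$-map $X\to Z$ has the form $j\circ\pi$, and $j$ is an $H$-map because $\pi$ is one and preserves measure.

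For (F2), let $\mathbf M_v$ be the Zariski closure of the projection of $M$ to $\mathbf G_v$. Push the invariant measure on $G/M$ forward to $(\mathbf G_v/\mathbf M_v)(k_v)$. The base point lies in the support, so $R(G)$ fixes it by Lemma 4. Hence $R(G)\subset\prod_v\mathbf M_v(k_v)$. ∎

*Proof of Theorem 1(b).* Take $X=G/\Gamma$ and $M=\overline{N\Gamma}$. Let $f:G/H\to Z$ be a $\Gamma$-map. The map $F$ in (1) factors through $G/M$, which says precisely that $f$ is an $M$-map.

By (F1), $G/H=M/(M\cap H)$, and the Haar measure classes agree. The function $m\mapsto m^{-1}f(mH)$ on $M$ is invariant almost everywhere under each left translation. So it is almost everywhere a constant $z$. Replacing $m$ by $mh$, with $h\in M\cap H$, shows that $z\in Z^{M\cap H}$.

Conversely, each $z\in Z^{M\cap H}$ defines a $\Gamma$-map $mH\mapsto mz$. The corresponding $F$ takes all its values in $Hz$. By Lemma 4(3), this orbit meets the $H$-invariant set $\operatorname{Prob}^n(V^R)$, so $z$ lies in that set. ∎

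## 6. Finite index

Assume $G=R(G)$; in particular, $G$ is Zariski connected. We show that the group $M$ of §5 is open. Being cocompact, it then has finite index, and Theorems 1 and 2 follow.

For each $v$, choose a Levi subgroup of $\mathbf H_v^\circ$. Let $\mathbf K_v$ be the product of its anisotropic almost simple factors and its maximal anisotropic central torus. All quotients of $\mathbf K_v$ are anisotropic. The remaining factors and the unipotent radical are generated by split lines, so $\mathfrak h_v=\mathfrak k_v+\mathfrak r_v$.

By Mostow's theorem, $\mathbf K_v$ lies in a Levi subgroup of $\mathbf G_v$. That Levi subgroup is a quotient of $\mathbf G_v$, so it is generated by split lines. Hence its derived group $\mathbf D_v$ has only isotropic almost simple factors, and its quotient by $\mathbf D_v$ is a split torus. It follows that $\mathbf K_v\subset\mathbf D_v$.

For $p\le\infty$, let $G_p$ and $H_p$ be the products of the factors with $k_v$ a finite extension of $\mathbb Q_p$, and put $M_p=M\cap G_p$. By (D), $\prod_pM_p$ has countable index in $M$. Since $G=HM$, each $H_pM_p$ has positive Haar measure in $G_p$. The multiplication map $H_p\times M_p\to G_p$ has constant rank, so it is a submersion.

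Fix $p$, and put $\mathfrak m=\operatorname{Lie}(M_p)$. Write $\mathfrak g,\mathfrak h,\mathfrak k,\mathfrak r,\mathfrak d$ for the sums of the corresponding Lie algebras over the factors of $G_p$, viewed over $\mathbb Q_p$. We have just shown that $\mathfrak g=\mathfrak h+\mathfrak m$. Also $\mathfrak r\subset\mathfrak m$, because $N\cap R$ is open in $R$. Therefore
$$\mathfrak g=\mathfrak k+\mathfrak m,\qquad \mathfrak d=\mathfrak k+(\mathfrak d\cap\mathfrak m).\tag{3}$$

Since $M$ normalizes $M_p$, the map $gM\mapsto\operatorname{Ad}(g)\mathfrak m$ is well defined. It gives an invariant probability measure on a Grassmannian of $\mathfrak g$, with $\mathfrak m$ in its support. For each nonzero nilpotent $x\in\mathfrak d$, apply Lemma 4(1) to the split line $\exp(\mathbb Q_p\operatorname{ad}x)$ of $\mathrm{GL}(\mathfrak g)$. It gives $[x,\mathfrak m]\subset\mathfrak m$.

Nilpotent elements span $\mathfrak d$, because its simple factors are isotropic. So $\mathfrak d\cap\mathfrak m$ is an ideal of $\mathfrak d$, that is, a sum of simple factors. If it omitted a factor, then by (3) some $\mathbf K_v$ would map onto the isotropic adjoint group of that factor, which is impossible.

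Thus $\mathfrak k\subset\mathfrak d\subset\mathfrak m$, and (3) gives $\mathfrak m=\mathfrak g$. This holds for every $p$, so $M$ is open. ∎

## 7. The two corrections

**The measure need not be supported on $V^{M\cap H}$.** Let $G=H=V=\mathrm{SO}(2)$ and $\Gamma=\{\pm1\}$. The map sending the single point $G/H$ to Haar measure on $V$ is a $\Gamma$-map. But $V^{M\cap H}$ is empty for every $M\supset\Gamma$.

**The hypothesis $G=G^\circ H$ cannot be dropped.** Write $\mathrm{SO}(2)$ additively as $\mathbb T=\mathbb R/\mathbb Z$, and let the cyclic group $C_3$ permute the coordinates of $\mathbb R^3$. Put $\sigma(x)=x_1+x_2+x_3$. Choose $u\in\mathbb R^3$ with rationally independent coordinates, and set $\alpha=u_1/\sigma(u)$. Define
$$
G=(\mathbb R^3\rtimes C_3)\times\mathbb T,\qquad H=\mathbb Ru\times\mathbb T,\qquad
\Gamma=\{(x,c,\alpha\sigma(x)):x\in\mathbb Z^3,\ c\in C_3\}.
$$
Then $\Gamma$ is a lattice. The group $H$ is ergodic on $G/\Gamma$, because the flow in direction $u$ is ergodic on $\mathbb R^3/\mathbb Z^3$. The functions
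$$\chi_i(x,c,\theta)=\theta+x_i-\alpha\sigma(x)\in\mathbb T\qquad(i=1,2,3)$$
are right $\Gamma$-invariant, and left translation by $C_3$ permutes them. Let $G$ act on $V=\mathbb T$ through its last factor. By the choice of $\alpha$, the function $\chi_1$ is an $H$-map $G/\Gamma\to V$.

Suppose $\chi_1$ were right-invariant under a subgroup $M$ with $HM=G$. Then so would be $\chi=(\chi_1,\chi_2,\chi_3)$, and we would have $\chi(G)=\chi(H)$. This is impossible, since $\chi(G)=\mathbb T^3$ and $\dim H=2$. So the conclusion of Theorem 2 fails for this $G$, and by (1) so does that of Theorem 1(b).

**The classification for arbitrary $G$.** Put $G_1=G^\circ H$ and $\Gamma_1=\Gamma\cap G_1$. The subgroup $G_1$ is $S$-algebraic, open and of finite index, so ergodicity gives $G=\Gamma G_1$. Thus $G/H$ is partitioned into finitely many $\Gamma$-translates of $G_1/H$, whose stabilizer in $\Gamma$ is $\Gamma_1$.

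It follows that the lattice $\Gamma_1<G_1$ is ergodic on $G_1/H$, and that restriction identifies the $\Gamma$-maps $G/H\to Z$ with the $\Gamma_1$-maps $G_1/H\to Z$. Theorem 1(b) describes all of these.

## References

[BFGW] U. Bader, A. Furman, A. Gorodnik, B. Weiss, *Rigidity of group actions on homogeneous spaces, III*, Duke Math. J. 164 (2015), 115–155; arXiv:1201.5367.

[BG] U. Bader, T. Gelander, *Equicontinuous actions of semisimple groups*, Groups Geom. Dyn. 11 (2017).

[BT] A. Borel, J. Tits, *Homomorphismes "abstraits" de groupes algébriques simples*, Ann. of Math. 97 (1973).

[Co] Y. Cornulier, *On lengths on semisimple groups*, J. Topol. Anal. 1 (2009).

[Da] S. G. Dani, *A simple proof of Borel's density theorem*, Math. Z. 174 (1980).

[Fs] H. Furstenberg, *A note on Borel's density theorem*, Proc. Amer. Math. Soc. 55 (1976).

[Fu] A. Furman, *Measurable rigidity of actions on infinite measure homogeneous spaces, II*, J. Amer. Math. Soc. 21 (2008).

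[HI] C. Houdayer, A. Ioana, *Weyl groups and rigidity of von Neumann algebras*, arXiv:2508.08194.

[Le] E. Leibtag, *Semi-group compactifications of algebraic groups*, arXiv:2404.09878.

[Mo] C. C. Moore, *The Mautner phenomenon for general unitary representations*, Pacific J. Math. 86 (1980).

[MT] G. A. Margulis, G. M. Tomanov, *Invariant measures for actions of unipotent groups over local fields on homogeneous spaces*, Invent. Math. 116 (1994), and *Measure rigidity for almost linear groups and its applications*, J. Anal. Math. 69 (1996). The proposition number is as quoted in [BFGW].

[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[Ra] M. Ratner, *Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups*, Duke Math. J. 77 (1995).

[Sh] Y. Shalom, *Invariant measures for algebraic actions, Zariski dense subgroups and Kazhdan's property (T)*, Trans. Amer. Math. Soc. 351 (1999).

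[Wa] S. P. Wang, *The Mautner phenomenon for $p$-adic Lie groups*, Math. Z. 185 (1984).

[Zi] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
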